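\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\LL{\mathcal L}\def\BB{\mathcal B}
\def\bx{\overline X}\def\by{\overline Y}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A complete system of inequalities]{A complete system of inequalities for moduli of smoothness in rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, up to constants, the moduli of smoothness of order $k$ that one function on $\R^n$, $n\ge2$, can have in all rearrangement-invariant Banach function spaces simultaneously. The description consists of three explicit inequalities for monotone functions on the half-line, and every solution is realized by a radial function. No assumption on Boyd indices is needed. As an application, we reduce inequalities of Ul'yanov and Kolyada type to one dimension.
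\end{abstract}
\maketitle

\section{Introduction}

The inequalities of Ul'yanov and Kolyada compare the moduli of smoothness of a function in two different norms. Many embedding theorems follow from them, and their sharp forms have been sought for one scale of spaces after another. Gogatishvili, Opic, Tikhonov and Trebels \cite{gott} placed this work in the setting of rearrangement-invariant (r.i.) spaces. They showed how to obtain such inequalities from embeddings known in advance.

We answer the question behind these results: which families $\{\omega_k(f,t)_X\}$, indexed by all $t>0$ and all r.i.\ spaces $X$, can belong to a single function $f$? Subsection~1.1 recalls earlier work, and Subsection~1.2 contains our statements, which are discussed in Section~2. Necessity of our conditions is proved in Section~4 and sufficiency in Sections~5 and~6. Section~7 treats spaces with separated Boyd indices, with Lorentz--Karamata spaces as an example.

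\subsection{Some known results}
For $k\in\N$ and an r.i.\ space $X$ on $\R^n$ (see Section~3), put
\[
\omega_k(f,t)_X=\sup_{|h|\le t}\|\Delta_h^kf\|_X,\qquad
\Delta_h^kf(x)=\sum_{\nu=0}^k\gamma_\nu f(x+\nu h),\quad \gamma_\nu=(-1)^\nu\binom k\nu .
\]
For a single Lebesgue space the answer to our question is classical. In the periodic case the moduli of order $k$ are, up to equivalence, the non-decreasing functions $\omega$ such that $\omega(0+)=0$ and $t^{-k}\omega(t)$ is non-increasing; see \cite{rad,tik}.

For two spaces there are further constraints. Let $1\le p<q<\infty$ and $\delta=n(1/p-1/q)<k$. Ul'yanov's inequality \cite{ul} is
\begin{equation}\label{ul}
\omega_k(f,t)_{L_q}\lesssim\Big(\int_0^t[\tau^{-\delta}\omega_k(f,\tau)_{L_p}]^q\frac{d\tau}\tau\Big)^{1/q}.
\end{equation}
Kolyada \cite{kol} found that, unless $p=n=1$, its left-hand side can be enlarged to
\[
t^{k-\delta}\Big(\int_t^\infty[\tau^{\delta-k}\omega_k(f,\tau)_{L_q}]^p\frac{d\tau}\tau\Big)^{1/p}.
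\]
For higher orders and embeddings of classes with a general majorant, see Netrusov \cite{net} and Gol'dman \cite{gol}. Sharp $(L_p,L_q)$ inequalities between moduli of different orders are given in \cite{kt}. Relations between moduli in different r.i.\ spaces were studied by Lapin \cite{lap}. Lorentz, weighted Lorentz and Lorentz--Karamata spaces are treated in \cite{gott}.

Each of these results concerns one pair of spaces at a time. For Sobolev embeddings $W^kX\hookrightarrow Y$ there is a reduction to one dimension that is valid for all r.i.\ spaces \cite{kp,cps}. To our knowledge, no reduction of this generality was known for embeddings between spaces defined by moduli of smoothness, nor any description of the moduli in all r.i.\ spaces at once.

\subsection{Moduli of smoothness on r.i.\ spaces}
From now on $n\ge2$, $k\in\N$, and
\[
t_j=2^{-j},\qquad v_j=2^{-jn},\qquad j\in\Z.
\]
Let $\LL$ be the class of real functions $F\in L_1+L_\infty$ with $F^*(\infty)=0$, where $F^*$ is the non-increasing rearrangement. Equivalently, $\int(|F|-\lambda)_+<\infty$ for every $\lambda>0$. We write $\bx$ for the representation space of $X$ on $(0,\infty)$. Norms are allowed to be infinite.

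\begin{definition}
A \emph{profile} is a sequence $(u_j)_{j\in\Z}$ of non-negative, non-increasing, right-continuous functions on $(0,\infty)$ such that $\sup_ju_j\in\LL$ and $u_j\to0$ pointwise as $j\to+\infty$. It is \emph{$A$-admissible}, $A\ge1$, if the following conditions hold.

\smallskip
\noindent{\sf Monotonicity.} For $i\ge j$ and $s>0$,
\begin{equation}\tag{M}
u_i(As)\le A\,u_j(s).
\end{equation}
{\sf Truncated doubling.} For $j\in\Z$ and $0<\alpha<\beta<\infty$,
\begin{equation}\tag{D}
\int_0^\infty\big(\min\{2^{jk}u_j,\beta\}-\alpha\big)_+\,ds\le
\int_0^\infty\big(\min\{2^{(j+1)k}u_{j+1},2\beta\}-\alpha\big)_+\,ds .
\end{equation}
{\sf Chain inequality.} For $N\ge1$ and $j_0<j_1<\dots<j_N$,
\begin{equation}\tag{C}
u_{j_0}(Av_{j_N})\le A\sum_{r=1}^Nu_{j_{r-1}}(v_{j_r}).
\end{equation}
\end{definition}

Our main result says that these conditions account for all relations between moduli of order $k$.

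\begin{theorem}\label{main}
{\rm(A)} There is $A_0=A_0(n,k)$ such that every $f\in\LL(\R^n)$ has an $A_0$-admissible profile $(u_j)$ with
\[
\omega_k(f,t_j)_X\approx\|u_j\|_{\bx}\quad\text{for all $j\in\Z$ and all r.i.\ spaces $X$.}
\]
The constants depend only on $n$ and $k$.

{\rm(B)} For every $A$-admissible profile $(u_j)$ there is a radial function $g\in\LL(\R^n)$ with
\[
\omega_k(g,t_j)_X\approx\|u_j\|_{\bx}\quad\text{for all $j\in\Z$ and all r.i.\ spaces $X$.}
\]
The constants depend only on $n$, $k$ and $A$.
\end{theorem}

The two parts combine into a two-sided symmetrization principle of arbitrary order.

\begin{theorem}\label{sym}
For every $f\in\LL(\R^n)$ there is a radial $g\in\LL(\R^n)$ such that
\[
\|g\|_X\approx\|f\|_X\qquad\text{and}\qquad\omega_k(g,t)_X\approx\omega_k(f,t)_X
\]
for all $t>0$ and all r.i.\ spaces $X$, with constants depending only on $n$ and $k$.
\end{theorem}

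\begin{corollary}[Reduction principle]\label{red}
Let $X,Y$ be r.i.\ spaces and let $F,G$ be Banach lattices of sequences on $\Z$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\|(\omega_k(f,t_j)_Y)_j\|_G\lesssim\|(\omega_k(f,t_j)_X)_j\|_F$ for all $f\in\LL(\R^n)$;
\item[(ii)] the same inequality holds for all radial $f\in\LL(\R^n)$;
\item[(iii)] $\|(\|u_j\|_{\by})_j\|_G\lesssim\|(\|u_j\|_{\bx})_j\|_F$ for all $A_0$-admissible profiles.
\end{enumerate}
\end{corollary}

Since one function $g$ serves all spaces, the same equivalence holds for inequalities involving any number of them, such as multiplicative inequalities of Gagliardo--Nirenberg type. The results also apply to the $K$-functionals $K_0(f,t^k;X,W^kX)$ of \cite[Section~3]{gott}, which are equivalent to $\omega_k(f,t)_X$.

If the Boyd indices of $X$ and $Y$ are separated, a profile can be replaced by one numerical sequence, and the two moduli may have different orders. For a non-negative sequence $d=(d_l)_{l\in\Z}$ put
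\[
H_t^kd=\sum_{l\in\Z}\min\{1,2^lt\}^k\,d_l\,\chi_{(0,v_l)} .
\]

\begin{theorem}\label{sep}
{\rm(A)} Let $\overline\alpha_Y<\underline\alpha_X$ and $k,m\in\N$. For every $f\in X$ there is $d$ such that, for all $t>0$,
\[
\|H_t^kd\|_{\bx}\lesssim\omega_k(f,t)_X,\qquad\omega_m(f,t)_Y\lesssim\|H_t^md\|_{\by},
\]
with constants independent of $f$ and $t$.

{\rm(B)} If $\sum_ld_l\chi_{(0,v_l)}\in\LL$, then there is $f\in\LL(\R^n)$ with $\omega_m(f,t)_X\approx\|H_t^md\|_{\bx}$ for all $m\in\N$, $t>0$ and all r.i.\ spaces $X$. The constants depend only on $n$ and $m$.
\end{theorem}

The cases $X=L_1$ and $Y=L_\infty$ are included. In Theorems \ref{main} and \ref{sym} the order $k$ is fixed, so they do not describe the Marchaud-type relations between different orders in the same space.

\section{Remarks and outline of the proofs}

Corollary \ref{red} is immediate from Theorem \ref{main}. So is Theorem \ref{sym}, once we note that $\omega_k(f,2t)_X\le2^k\omega_k(f,t)_X$ and
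\[
\|f\|_X\le\lim_{t\to\infty}\omega_k(f,t)_X\le2^k\|f\|_X,\qquad f\in\LL .
\]
The first inequality here follows from the Fatou property, since $\Delta_h^kf\to f$ locally in $L_1$ as $|h|\to\infty$.

\begin{remark}
(i) The limit $\beta=\infty$ of (D) is the usual doubling property of moduli. It is not enough. For $k=1$, the profile $u_j(s)=s^{1/n-1}\chi_{(0,\min\{1,v_j\})}(s)$ satisfies (M), (C) and this limiting form. A function with this profile would lie in $BV(\R^n)$ but not in $L_{n/(n-1)}$.

(ii) If only spaces with $\overline\alpha_X<1$ are considered, and $f$ belongs to one of them, then (D) may be replaced by the stronger and simpler condition $u_j\le2^ku_{j+1}$. To see this, pass to $u_j^{**}(s)=s^{-1}\int_0^su_j$. Condition (C) for the new profile follows by replacing $j_N$ with $j_N+l$ in (C) and summing over $l\ge1$ with weights $2^{-ln}$.
\end{remark}

\begin{remark}
(i) Theorem \ref{main}(B) is false for $n=1$. With $k=n=1$, the profile $u_j(s)=\log_+(\min\{1,t_j\}/s)$ is $1$-admissible. A function with this profile would be unbounded and of bounded variation.

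(ii) Theorem \ref{sym} does not extend to quasi-Banach spaces. A continuous, piecewise linear, compactly supported $f$ satisfies $\omega_2(f,t)_{L_p}=O(t^{1+1/p})$ for $p=1$ and $p=1/2$. These two bounds force the Hessian of a function to be a singular measure. For a radial function $\phi(|x|)$ this gives $\phi'(r)/r=0$ a.e., so $\phi$ is constant.
\end{remark}

In Theorem \ref{main}(A), $u_j$ is a regularization of $\sup_{|h|\le t_j}(\Delta_h^kf)^*$. Condition (C) comes from medians of differences, and (D) from a submartingale on lines.

For (B) we decompose the profile into atoms, in a two-parameter analogue of $K$-divisibility \cite{bk}. An atom born at scale $t_b$ contributes through its size at all larger scales, and through its $k$-th derivatives at all smaller ones. The atoms must cover the profile, but neither kind of contribution may pile up. We obtain such a choice as a stable matching, using the algorithm of Gale and Shapley \cite{gs}. Each atom is then realized on its own thin spherical shell by means of a Cantor measure. This recovers $u_j(s)$ for $s\ge v_{j+1}$. The remaining values come from a singularity at the origin, built with a form of Freeman's theorem on bounded turning arcs \cite{fr}.

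\section{Notation and preliminaries}

An r.i.\ space is a rearrangement-invariant Banach function space in the sense of \cite{bs}; thus $\|f\|_X=\|f^*\|_{\bx}$. Its Boyd indices $0\le\underline\alpha_X\le\overline\alpha_X\le1$ are normalized to equal $1/p$ for $L_p$. In Sections 3--6, the constants $C$, $c$ and those implied by $\lesssim$ and $\approx$ depend only on $n$, $k$ and, if a profile is given, on $A$. We put $\mu_F(\lambda)=|\{|F|>\lambda\}|$ and $\zeta=(1,0,\dots,0)$. The symbol $\av$ denotes the integral average.

For functions on possibly different measure spaces, $F\prec G$ means that $\int_0^sF^*\le\int_0^sG^*$ for all $s>0$. Equivalently,
\[
\int(|F|-\lambda)_+\le\int(|G|-\lambda)_+\quad\text{for all }\lambda>0 .
\]
We write $F\preceq G$ if $F\prec CG$. This implies $\|F^*\|_{\bx}\le C\|G^*\|_{\bx}$ for every r.i.\ space \cite[Chapter~2, Theorem~4.6]{bs}. The following facts follow directly from the two forms of the definition.

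\begin{itemize}
\item[(H1)] An average of functions $F_\tau\prec G$ is again $\prec G$. Also, $G^*(\cdot/C)\preceq G$.
\item[(H2)] If $\int(|F|-C\lambda)_+\lesssim\int(|G|-\lambda)_+$ for all $\lambda\in2^{\Z}$, then $F\preceq G$.
\item[(H3)] If $F_i\prec G_i$ for all $i$, then $\bigoplus F_i\prec\bigoplus G_i$, where $\bigoplus$ denotes a sum of disjointly supported copies.
\item[(H4)] If $\|F\|_\infty\lesssim a$ and $\|F\|_1\lesssim as$, then $F\preceq a\chi_{(0,s)}$. If $|E|\lesssim s$ and $\int_E|F|\gtrsim as$, then $a\chi_{(0,s)}\preceq F\chi_E$.
\end{itemize}

We use three standard identities:
\begin{align}
\Delta_{2h}^kf(x)&=\sum_{\nu=0}^k\binom k\nu\Delta_h^kf(x+\nu h),\label{id1}\\
\Delta_h^kf(x)&=\sum_{\nu=1}^k\gamma_\nu\big[\Delta_{\nu\xi}^kf(x+\nu h)-\Delta_{h+\nu\xi}^kf(x)\big],\label{id2}\\
\sum_{\nu=0}^k\gamma_\nu\Delta_h^kf(x+\nu\xi)&=\sum_{\nu=0}^k\gamma_\nu\Delta_\xi^kf(x+\nu h).\label{id3}
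\end{align}
For \eqref{id2}, sum $\gamma_\nu\gamma_{\nu'}f(x+\nu h+\nu\nu'\xi)$ in both orders. Both sides of \eqref{id3} equal $\Delta_h^k\Delta_\xi^kf(x)$.

\section{General inequalities for rearranged differences}

Let $f\in\LL(\R^n)$ be Borel and finite everywhere. Put
\[
U_j(s)=\sup_{|h|\le t_j}(\Delta_h^kf)^*(s),\qquad G_jf(x)=\av_{|h|\le t_j}|\Delta_h^kf(x)| .
\]
The function $U_j(s)$ is non-increasing in $j$ and in $s$, and $U_j(s)\le2^kf^*(s/(k+1))$. Moreover, $U_j(s)\to0$ as $j\to+\infty$, because $f$ is the sum of an integrable function and a uniformly small one.

\begin{lemma}\label{avg}
We have
\begin{gather}
|\Delta_h^kf(x)|\lesssim\sum_{\nu=0}^kG_jf(x+\nu h),\qquad|h|\le t_j/2,\label{pt}\\
\mu_{U_j}(C\lambda)\lesssim\av_{|h|\le t_j}\mu_{\Delta_h^kf}(\lambda)\le\mu_{U_j}(\lambda).\label{dist}
\end{gather}
Consequently $U_j\preceq G_jf$, and $\omega_k(f,t_j)_X\approx\|U_j\|_{\bx}\approx\|G_jf\|_X$ for every r.i.\ space $X$.
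\end{lemma}

\begin{proof}
Let $|h|\le t_j/2$. Averaging \eqref{id2} over $|\xi|\le t_j/(2k)$ gives \eqref{pt}. The same identity gives
\[
\mu_{\Delta_h^kf}(2^{k+1}\lambda)\le\sum_{\nu=1}^k\big[\mu_{\Delta_{\nu\xi}^kf}(\lambda)+\mu_{\Delta_{h+\nu\xi}^kf}(\lambda)\big].
\]
Average over $\xi$ again and use \eqref{id1} to reach all $|h|\le t_j$. Since $\mu_{U_j}=\sup_{|h|\le t_j}\mu_{\Delta_h^kf}$, we obtain \eqref{dist}.

By \eqref{pt} and \eqref{id1}, $\Delta_h^kf\preceq G_jf$ for $|h|\le t_j$. Integrating \eqref{dist} over $(\lambda,\infty)$ and using (H2), we get $U_j\preceq G_jf$. Hence
\[
\omega_k(f,t_j)_X\le\|U_j\|_{\bx}\lesssim\|G_jf\|_X\le\omega_k(f,t_j)_X.\qedhere
\]
\end{proof}

\subsection{The chain inequality}
The use of medians below is modelled on the majority argument in polynomial testing \cite{rs}.

\begin{lemma}\label{chain}
There is $\varepsilon=\varepsilon(n,k)>0$ such that, for all $j_0<\dots<j_N$,
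\[
U_{j_0}\big(2(k+1)\varepsilon v_{j_N}\big)\lesssim S:=\sum_{r=1}^NU_{j_{r-1}}(\varepsilon v_{j_r}).
\]
\end{lemma}

\begin{proof}
Let $z_j(x)$ be the least median of $\Delta_\xi^kf(x)$, where $\xi$ is uniformly distributed in $\{|\xi|\le t_j\}$. Put $\eta=1/(8(k+1))$.

Fix $x$ and $i\le j$, and let $\lambda=U_i(\varepsilon v_j)$. Take $h$ and $\xi$ independent and uniform in the balls of radii $t_i$ and $t_j$. Consider one of the $2k$ differences with $\nu\ge1$ in \eqref{id3}. Given its step, its base point is uniform in a ball of radius at least $t_j$, while the difference exceeds $\lambda$ in modulus on a set of measure at most $\varepsilon v_j$. So, for small $\varepsilon$, all these differences are at most $\lambda$ in modulus with probability at least $1-\eta$. In that event $|\Delta_h^kf(x)-\Delta_\xi^kf(x)|\le2^{k+1}\lambda$. By independence and the definition of a median,
\begin{equation}\label{conc}
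\mathbb P\big(|\Delta_h^kf(x)-z_j(x)|>2^{k+1}\lambda\big)\le2\eta<\tfrac12 .
\end{equation}
Thus $|z_i-z_j|\le2^{k+1}U_i(\varepsilon v_j)$ everywhere, and therefore $|z_{j_0}-z_{j_N}|\le2^{k+1}S$.

Note that $S\ge U_j(\varepsilon v_j)$ for $j=j_0$ and for $j=j_N$. Now fix $x$ and $|h|\le t_{j_0}$, and let $\xi$ be uniform in the ball of radius $t_{j_0}$. Apply \eqref{conc} with $i=j=j_0$. Outside an event of probability at most $2(k+1)\eta+\eta<1$, we have
\begin{align*}
|\Delta_\xi^kf(x+\nu h)-z_{j_0}(x+\nu h)|&\le2^{k+1}S,&&0\le\nu\le k,\\
|\Delta_h^kf(x+\nu\xi)|&\le S,&&1\le\nu\le k.
\end{align*}
Using one such $\xi$ in \eqref{id3}, we find
\[
|\Delta_h^kf(x)|\lesssim S+\sum_{\nu=0}^k|z_{j_N}(x+\nu h)| .
\]
By Fubini's theorem, $|\{|z_{j_N}|>S\}|\le2\mu_{U_{j_N}}(S)\le2\varepsilon v_{j_N}$. The lemma follows.
\end{proof}

\subsection{The truncated doubling inequality}
In terms of the distribution functions $\mu_j$ of $2^{jk}u_j$, condition (D) reads
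\begin{equation}\label{D}
\int_\alpha^\beta\mu_j(\lambda)\,d\lambda\le\int_\alpha^{2\beta}\mu_{j+1}(\lambda)\,d\lambda .
\end{equation}

\begin{lemma}\label{doub}
There is a profile $(\tilde u_j)$ satisfying {\rm(D)} such that $\tilde u_j(Cs)\le CU_j(s)$ and $U_j(Cs)\le C\tilde u_j(s)$ for all $j$ and $s$.
\end{lemma}

\begin{proof}
Fix $L\in\N$, $x\in\R^n$ and $0<|h|\le1$. For $|j|\le L$ define a measure on $t_j\Z$ by
\[
\rho_j(y)=2^{j(k-1)}|\Delta_{t_jh}^kf(x+yh)| .
\]
By \eqref{id1},
\[
\rho_j(y)\le\sum_{\nu=0}^k2^{1-k}\binom k\nu\rho_{j+1}(y+\nu t_{j+1}).
\]
Let $K_j$ be the Markov kernel sending $y$ to the points $y+\nu t_{j+1}$ with probabilities proportional to the terms of this sum. If the sum vanishes, let $y$ stay in place. The binomial coefficients with $\nu$ of a given parity add up to $2^{k-1}$, so $\rho_jK_j\le\rho_{j+1}$. Hence the measures $\pi_j=\rho_jK_j\cdots K_{L-1}$ increase with $j$.

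Let $W_j$ equal $\pi_j(I)/|I|$ on each dyadic interval $I=[y,y+t_j)$. If $w$ is its value on $I$, and $w'\ge w''$ are the values of $W_{j+1}$ on the halves of $I$, then $w\le(w'+w'')/2$. It follows that
\[
(\min\{w,\beta\}-\alpha)_+\le\tfrac12(\min\{w',2\beta\}-\alpha)_++\tfrac12(\min\{w'',2\beta\}-\alpha)_+ .
\]
For $w'\le2\beta$ this holds by convexity, and for $w'>2\beta$ the right-hand side is at least $\beta-\alpha$. So the distribution functions of the $W_j$ satisfy \eqref{D} for $-L\le j<L$. The same is then true of
\[
\mu_j^L(\lambda)=\av_{|h|\le1}\ 2^{-L}\int_{\{0\le x\cdot h<2^L|h|^2\}}\mu_{W_j}(\lambda)\,dx .
\]

In passing from $\rho_j$ to $\pi_j$, mass moves to the right by less than $kt_j$. Thus each point feeds at most $k$ intervals $I$, and each $I$ is fed by at most $k$ points. With $N(\lambda)=t_j\,\#\{y:2^j\rho_j(y)>\lambda\}$, this gives
\[
k^{-1}N(k\lambda)\le\mu_{W_j}(\lambda)\le kN(\lambda/k).
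\]
The translates of the slab $\{0\le x\cdot h<2^L|h|^2\}$ by $yh$, $y\in t_j\Z$, cover $\R^n$ exactly $2^{L+j}$ times. Therefore
\[
k^{-1}\bar\mu_j(k\lambda)\le\mu_j^L(\lambda)\le k\bar\mu_j(\lambda/k),\qquad
\bar\mu_j(\lambda):=\av_{|h|\le t_j}\mu_{\Delta_h^kf}(2^{-jk}\lambda)<\infty .
\]
By Helly's theorem, $\mu_j^L$ converges for every $j$ along a subsequence $L\to\infty$. Define $\tilde u_j$ so that the right-continuous version of the limit is the distribution function of $2^{jk}\tilde u_j$. Inequality \eqref{D} survives by dominated convergence. The comparison with $U_j$ follows from \eqref{dist}, and it shows that $(\tilde u_j)$ is a profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(A)]
Put $u_j(s)=\tilde u_j(\varepsilon s/C)$, with $C$ from Lemma \ref{doub}. Dilation preserves (D). We have $U_j(\varepsilon s)\le Cu_j(s)$ and $u_j(C^2s/\varepsilon)\le CU_j(s)$. Hence (M) follows from the monotonicity of $U_j$, (C) from Lemma \ref{chain}, and the equivalence of norms from Lemma \ref{avg}.
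\end{proof}

\section{Atomic decomposition of profiles}

\subsection{Definitions and statement}
An \emph{atom} consists of a birth time $b\in\Z$, a mass $M>0$, and integer levels $\sigma_j$, $j\ge b$, with $\sigma_{j+1}-\sigma_j\in\{0,1\}$. Its \emph{height} and \emph{volume} at any time $j\in\Z$ are
\begin{equation}\label{hv}
a_j=2^{\sigma_J-Jk},\qquad s_j=2^{-\sigma_J}M,\qquad\text{where }J=\max\{j,b\}.
\end{equation}
Thus $a_js_j=2^{-Jk}M$. For a countable family of atoms put
\[
P_j=\bigoplus a_j\chi_{(0,s_j)},\qquad E_j(\nu)=\int_{\{P_j\ge2^\nu\}}P_j=\sum_{a_j\ge2^\nu}a_js_j ,
\]
the sums being taken over the family. For a profile put
\[
e_l=u_l(v_{l+1}),\qquad Q_j=\sum_{l\in\Z}\min\{1,2^{(l-j)k}\}\,e_l\,\chi_{(v_{l+1},v_l)} .
\]

\begin{proposition}\label{atoms}
Let $(u_j)$ be a profile satisfying {\rm(M)} and {\rm(D)}. There is a family of atoms, indexed by a subset of $\Z\times\N_0\times\N_0$, with the following properties. The atom $(b,i,r)$ is born at time $b+r$ with volume $2^{i(n-1)-r}v_{b+1}$, and, for all $j$,
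\[
P_j\preceq u_j,\qquad u_j\chi_{(v_{j+1},\infty)}\preceq P_j,\qquad Q_j\preceq P_j .
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Orbits and rays}
Let $m_j(\sigma)=\int_{2^\sigma}^{2^{\sigma+1}}\mu_j$, with $\mu_j$ as in \eqref{D}. A \emph{site} is a triple $(j,\sigma,y)$ with $j,\sigma\in\Z$ and $0<y\le m_j(\sigma)$. It has time $j$, level $\sigma$, height $2^{\sigma-jk}$ and position $2^{-\sigma}y$. Sets of sites are measured by Lebesgue measure in $y$. The positions of the sites of time $j$ and height $2^\nu$ fill an interval $(0,\ell_j(\nu)]$, where
\begin{equation}\label{ell}
\mu_{u_j}(2^{\nu+1})\le\ell_j(\nu)\le\mu_{u_j}(2^\nu).
\end{equation}
On these sites $2^{-jk}dy=2^\nu ds$, where $s$ is the position.

Fix $j$ and put
\[
q(\sigma)=\sup_{\sigma'\le\sigma+1}\ \sum_{\tau=\sigma'}^\sigma\big(m_j(\tau)-m_{j+1}(\tau)\big),\qquad p(\sigma)=m_j(\sigma)-q(\sigma),
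\]
an empty sum being zero. By \eqref{D}, $0\le q(\sigma)\le m_{j+1}(\sigma+1)$. Also
\[
q(\sigma)=\big(q(\sigma-1)+m_j(\sigma)-m_{j+1}(\sigma)\big)_+ .
\]
These two facts give $p(\sigma)\ge0$ and $p(\sigma)+q(\sigma-1)\le m_{j+1}(\sigma)$. Hence
\[
T(j,\sigma,y)=\begin{cases}(j+1,\ \sigma+1,\ p(\sigma+1)+y),&y\le q(\sigma),\\(j+1,\ \sigma,\ y-q(\sigma)),&y>q(\sigma),\end{cases}
\]
is a measure-preserving injection of the set of sites into itself. Order the sites of a given time by decreasing $\sigma$, and then by increasing $y$. The map $T$ preserves this order.

An \emph{orbit} is a maximal sequence of sites linked by $T$. Almost every site lies on an orbit that has a first site. Indeed, if a site of time $j$ and level $\sigma$ has a predecessor at time $i\le\min\{j,0\}$, that predecessor has level at least $\sigma-j+i$, hence height at least $2^{\sigma-j}$. Such predecessors have measure at most
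\[
2^{ik}\int(u_i-2^{\sigma-j})_+ ,
\]
which tends to $0$ as $i\to-\infty$ because $\sup_iu_i\in\LL$.

A \emph{ray} is the set of all sites with a given height and a given position. Every non-empty ray has a last site, by \eqref{ell} and since $u_j\to0$.

Call a site of time $j$ \emph{eligible} if its position exceeds $v_{j+1}$ and its orbit has a first site.

\begin{lemma}\label{match}
There is a Borel set $\BB$ of eligible sites that meets each orbit and each ray at most once and has the following property. For every eligible site of time $j$, either its orbit meets $\BB$ at a time $\le j$, or its ray meets $\BB$ at a time $>j$.
\end{lemma}

\begin{proof}
We use deferred acceptance \cite{gs}. Initially no site is rejected. In round $N$, let $\BB_N$ consist of the last eligible, not yet rejected site of each ray that has one. Then reject every site of $\BB_N$ that is preceded on its orbit by another site of $\BB_N$. Let $\BB$ consist of the last eligible, never rejected site of each ray that has one. All these sets are Borel.

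A site of $\BB$ has finitely many successors on its ray, so it lies in $\BB_N$ for all large $N$. Hence no orbit contains two sites of $\BB$.

Let $x$ be eligible. If $x$ is never rejected, then either $x\in\BB$ or its ray meets $\BB$ later. Suppose that $x$ is rejected in some round. From then on, consider the earliest site of $\BB_N$ on the orbit of $x$. It is not rejected in round $N$, so it belongs to $\BB_{N+1}$. Thus it precedes $x$ and can only move backwards as $N$ grows. Since the orbit has a first site, it is eventually constant, and then it belongs to $\BB$.
\end{proof}

For a site $x$ of time $b$, define $a_j(x)$ by \eqref{hv}, using the levels of $x,Tx,T^2x,\dots$. Put
\begin{align*}
F_j(\nu)&=\sum_{b\in\Z}2^{-k\max\{j,b\}}\big|\{x\in\BB\text{ of time }b:\ a_j(x)\ge2^\nu\}\big|,\\
\Phi_j(\nu)&=\sum_{\nu'\ge\nu}2^{\nu'}\sup_{b\ge j}\ell_b(\nu'),\qquad
\Psi_j(\nu)=\sum_{\nu'\ge\nu}2^{\nu'}\big(\ell_j(\nu')-v_{j+1}\big)_+ .
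\end{align*}
Since $\BB$ meets each orbit at most once, the terms $b\le j$ of $F_j(\nu)$ add up to $2^{-jk}$ times the measure of those sites of time $j$ and height $\ge2^\nu$ whose orbit meets $\BB$ at a time $\le j$. Since $\BB$ meets each ray at most once, the terms $b>j$ add up to
\[
\sum_{\nu'\ge\nu}2^{\nu'}\big|\{s:\text{ the ray of height $2^{\nu'}$ and position $s$ meets $\BB$ after time $j$}\}\big| .
\]
Each of these two quantities is at most $\Phi_j(\nu)$. By Lemma \ref{match}, every eligible site of time $j$ and height $\ge2^\nu$ is counted in one of them. Therefore
\begin{equation}\label{F}
\Psi_j\le F_j\le2\Phi_j .
\end{equation}

\subsection{Discretization}
Call a pair $(b,\sigma)$ \emph{large} if $m_b(\sigma)\ge M_0:=2^\sigma v_{b+1}$. Only large pairs carry sites of $\BB$. For a large pair put
\[
B=\{y:(b,\sigma,y)\in\BB\}\subset(M_0,\infty),\qquad M_i=2^{i(n-1)}M_0,\qquad y_0=M_0 .
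\]
For each $i\ge1$ with $M_{i-1}\le|B|$, let $y_i$ be the least number with $|B\cap(0,y_i]|=M_{i-1}$. To each $y_i$, $i\ge0$, attach an atom with birth time $b$, mass $M_i$, and the levels of the forward orbit of $(b,\sigma,y_i)$. We call $i$ its \emph{rank}. We claim that the family of all these atoms satisfies
\begin{equation}\label{E}
\Psi_j\lesssim E_j\lesssim\Phi_j .
\end{equation}

Fix $j$ and $\nu$. Call $y$ \emph{high} if $a_j(b,\sigma,y)\ge2^\nu$. Since $T$ preserves order, the high points form an initial segment of $(0,m_b(\sigma)]$. Let $\beta$ be the measure of the high points of $B$. If $\beta>0$, then $y_0$ is high, and so is every $y_i$ with $M_{i-1}<\beta$. Conversely, if $i\ge1$ and $y_i$ is high, then $M_{i-1}\le\beta$. Thus
\[
\sum_{i\ge0,\ y_i\text{ high}}M_i\ge\beta,\qquad\sum_{i\ge1,\ y_i\text{ high}}M_i\le2^n\beta .
\]
So $E_j\ge F_j$, and the atoms of positive rank contribute at most $2^nF_j$. By \eqref{F}, it remains to bound the contribution of rank $0$.

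The atoms of rank $0$ born after time $j$ contribute
\[
\sum_{\nu'\ge\nu}2^{\nu'}\sum_{b>j:\ \ell_b(\nu')\ge v_{b+1}}v_{b+1}\le2\Phi_j(\nu).
\]
For a large pair with $b\le j$ and $y_0$ high, let $I_{b,\sigma}$ be the image of $\{(b,\sigma,y):0<y\le y_0\}$ under $T^{j-b}$. Its measure is the mass $2^\sigma v_{b+1}$ of the atom. It consists of sites of time $j$ and height $\ge2^\nu$, so the union of these sets has measure at most $2^{jk}\Phi_j(\nu)$.

If $I_{b,\sigma}$ meets $I_{b+l,\sigma'}$ with $l\ge0$, then $\sigma'\le\sigma+l$. Since $n\ge2$,
\[
\sum_{l\ge0}\sum_{\sigma'}|I_{b,\sigma}\cap I_{b+l,\sigma'}|\le\sum_{l\ge0}2^{\sigma+l+1}v_{b+l+1}\le4|I_{b,\sigma}| .
\]
For any finite collection of these sets, the Cauchy--Schwarz inequality now gives
\[
\Big(\sum|I|\Big)^2\le\Big|\bigcup I\Big|\int\Big(\sum\chi_I\Big)^2\le8\,\Big|\bigcup I\Big|\sum|I| .
\]
Hence the atoms of rank $0$ born by time $j$ contribute at most $8\Phi_j(\nu)$. This proves \eqref{E}.

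\begin{proof}[Proof of Proposition \ref{atoms}]
Group the atoms by birth time $b$ and rank $i$. The initial levels in a group are distinct and, by \eqref{ell}, bounded above. Call the atom with the largest initial level $\sigma^*$ the \emph{leader}. Replace the atom with initial level $\sigma^*-r$ by the atom with the same mass, birth time $b+r$, and levels $\max\{\sigma_j,\sigma^*\}$, $j\ge b+r$. Give it the index $(b,i,r)$. Its initial level is $\sigma^*$, so its volume at birth is $2^{i(n-1)-r}v_{b+1}$. Leaders are unchanged.

At each time $j$, either the old and the new atom have the same height and volume, or both have height at most that of the leader. For both, $a_js_j$ is at most $2^{-r}$ times the leader's value. Thus $E_j(\nu)$ changes by at most a factor $2$, and \eqref{E} remains true.

By \eqref{ell},
\[
\Phi_j(\nu)\le2\int\Big(\sup_{b\ge j}u_b-2^{\nu-1}\Big)_+,\qquad
\Psi_j(\nu)\ge\frac12\int_{v_{j+1}}^\infty(u_j-2^{\nu+1})_+ .
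\]
Also $\int(P_j-2^\nu)_+\le E_j(\nu)\le2\int(P_j-2^{\nu-1})_+$. The first two relations of the proposition now follow from \eqref{E}, (M) and (H2).

If $e_l>0$ and $2^{\nu+1}<e_l$, then $\ell_l(\nu)\ge v_{l+1}$. So the atom $(l,0,0)$ exists, and at birth it has height at least $e_l/4$ and volume $v_{l+1}$. By (H4), the $l$-th term of $Q_j$ is $\preceq a_j\chi_{(0,s_j)}$ for this atom. By (H3), $Q_j\preceq P_j$.
\end{proof}

\section{Radial functions with prescribed moduli of smoothness}

\subsection{Functions on spherical shells}

\begin{lemma}\label{shell}
Let $\tau_0=0$ and $\tau_l-\tau_{l-1}\in\{0,1\}$ for $l\ge1$. There is a function $\psi$, supported in $[0,(k+1)^2]$ and with $|\psi|\lesssim1$, such that $F(x)=\psi(|x|-R)$ has the following properties for all $R\ge R_0(n,k)$ and $l\ge0$.
\begin{enumerate}
\item[(i)] If $|h|\le2^{-l}$, then $\|\Delta_h^kF\|_\infty\lesssim2^{\tau_l-lk}$ and $\|\Delta_h^kF\|_1\lesssim2^{-lk}R^{n-1}$.
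\item[(ii)] For $h=2^{-l}\zeta$ there is a set $E\subset\{x:||x|-R|\le k+1\}$ with
\[
|E|\lesssim2^{-\tau_l}R^{n-1},\qquad\int_E|\Delta_h^kF|\gtrsim2^{-lk}R^{n-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $\sum_{l\ge1}\epsilon_l2^{-l}$, where $\epsilon_l=0$ if $\tau_l>\tau_{l-1}$, and the other $\epsilon_l$ are independent and uniform in $\{0,1\}$. Its support is covered by $2^{l-\tau_l}$ intervals of length $2^{-l}$. Every interval of that length has $\pi$-measure at most $3\cdot2^{\tau_l-l}$. Put
\[
\psi(r)=\frac1{(k-1)!}\sum_{\nu=0}^k\gamma_\nu\int\big(r-y-\nu(k+2)\big)_+^{k-1}\,d\pi(y).
\]
The support is as stated, because $k$-th differences annihilate polynomials of degree $k-1$. The measure $\psi^{(k)}$ is a combination of $k+1$ translates of $\pi$, and it equals $\pi$ on $(-\infty,k+2)$. The derivatives of lower order are bounded.

The $k$-th derivatives of $F$ are measures of total variation $\lesssim R^{n-1}$. Its derivatives of order $k-1$ change by $\lesssim2^{\tau_l-l}$ over a distance $2^{-l}$. This gives (i).

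By the chain rule, justified by mollifying $\psi$,
\begin{equation}\label{dk}
\partial_1^kF=(x_1/|x|)^k\,\psi^{(k)}(|x|-R)+O(1/R),
\end{equation}
where the first term is a measure and the second a bounded function. Let
\[
Z=\{x:\ x_1\ge|x|/2,\ |x|-R\in\supp\pi\},\qquad E=\{z-yh:\ z\in Z,\ 0\le y\le k\}.
\]
The bound for $|E|$ follows from the covering of $\supp\pi$. For $0\le y\le k$, the set $E+yh$ contains $Z$ and lies within distance $k$ of it. For large $R$, the first term in \eqref{dk} is non-negative there and has mass $\gtrsim R^{n-1}$ on $Z$. The second term contributes $O(R^{n-2})$. Hence
\[
(-1)^k\int_E\Delta_h^kF=2^{-lk}\int_{[0,1]^k}(\partial_1^kF)\big(E+(y_1+\dots+y_k)h\big)\,dy\gtrsim2^{-lk}R^{n-1}.\qedhere
\]
\end{proof}

\subsection{Sequences with prescribed oscillation}
The next lemma is a discrete form of Freeman's theorem that bounded turning arcs have Lipschitz dimension one \cite{fr}. We give a direct proof.

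\begin{lemma}\label{arc}
Let $\delta$ be a pseudometric on $\Z$ such that $\delta(i',j')\le\delta(i,j)$ whenever $[i',j']\subset[i,j]$. There are real numbers $c_j$ such that, for $i<j$ and with absolute constants,
\[
|c_i-c_j|\lesssim\delta(i,j)\lesssim\max_{i<l\le j}|c_l-c_i|+\max_{i\le l<j}\delta(l,l+1).
\]
\end{lemma}

\begin{proof}
By a diagonal argument with $c_0=0$, it suffices to work on $I_0=[-L,L]$. We may assume $\delta(-L,L)>0$. Embed the integers of $I_0$ isometrically in $\ell_\infty$ by $j\mapsto\delta(j,\cdot)$, and interpolate linearly. For a closed interval $I\subset I_0$, let $\delta(I)$ be the diameter of its image. This quantity is monotone, continuous in the endpoints, and subadditive on adjacent intervals. Moreover, $\delta([i,j])=\delta(i,j)$.

We build a tree of intervals and define $c$ at their endpoints, so that the increment of $c$ over each tree interval $I$ is at most $\delta(I)$ in modulus. Start with $c(\pm L)=0$. Given a tree interval $I=[a,b]$, cut off successive blocks $J$ with $\delta(J)=\delta(I)/4$, and attach the remainder to the last one. This gives finitely many blocks with $\delta(I)/4\le\delta(J)\le\delta(I)/2$. At their endpoints put
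\[
c(x)=c(a)+(c(b)-c(a))\,\delta([a,x])/\delta(I).
\]
The increment $D$ over a block $J$ satisfies $|D|\le\delta(J)$. Split $J$ into $J'$ and $J''$ with $\delta(J')=\delta(J'')=:d$; then $d\ge\delta(J)/2$. Choose $c$ at the common point so that the increment over $J'$ is $d$ if $D\ge0$, and $-d$ otherwise. The increment over $J''$ then has modulus $||D|-d|\le d$. All the intervals $J',J''$ are the children of $I$.

The values of $\delta$ on the children lie in $[\delta(I)/8,\delta(I)/2]$, and the new values of $c$ are within $\frac32\delta(I)$ of $c(a)$. By induction, all values ever assigned in $I$ are within $3\delta(I)$ of $c(a)$. Taking limits along nested tree intervals, we extend $c$ to $I_0$. For every tree interval,
\[
\delta(I)/8\le\osc_Ic\le6\delta(I).
\]

For $0<r\le\delta(I_0)$, the maximal tree intervals with $\delta(I)\le r$ form a finite partition of $I_0$, and each has $\delta(I)\ge r/8$. Let $K\subset I_0$ be any interval. If $r>8\delta(K)$, then $K$ contains no member of the partition, so it is covered by two adjacent ones. This yields $\osc_Kc\le96\delta(K)$, a bound that is trivial when $8\delta(K)\ge\delta(I_0)$. If $r=\delta(K)/3>0$, then $K$ cannot be covered by two adjacent members, so it contains one. This yields $\osc_Kc\ge\delta(K)/192$. Apply both bounds to $K=[i,j]$, and the upper bound to its unit subintervals.
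\end{proof}

\subsection{Proof of Theorem \ref{main}(B)}
Let $(u_j)$ be $A$-admissible and take the atoms of Proposition \ref{atoms}. We construct a radial function $g=g_0+g_1\in\LL$ such that
\begin{equation}\label{goal}
\Delta_h^kg\preceq u_j\quad(|h|\le t_j),\qquad u_j\preceq G_jg .
\end{equation}
By Lemma \ref{avg}, this proves the theorem.

\smallskip
\emph{The function $g_1$.} To the atom $(b,i,r)$ assign $R=2^{i-b}$ and the shell
\[
\Omega=\big\{x:\ t_{b+r}/8<|x|-R-t_b/4<t_{b+r}/4\big\}\subset\{R<|x|<3R/2\}.
\]
These shells are pairwise disjoint: a point of $\Omega$ determines $R$, then $b$, then $r$. Also $|\Omega|\approx R^{n-1}t_{b+r}$, which is $2^n$ times the volume of the atom at birth.

Let $R'$ be the middle radius of $\Omega$. Take $\psi$ from Lemma \ref{shell} with $\tau_l=\sigma_{b+r+l}-\sigma_{b+r}$, and put
\[
g_\Omega(x)=a_{b+r}\,\psi\Big(\frac{|x|-R'}{\kappa t_{b+r}}\Big),\qquad g_1=\sum_\Omega g_\Omega ,
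\]
where $\kappa=\min\{1/R_0,\,1/(48(k+1)^2)\}$. For $j\ge b+r$ and $|h|\le\kappa t_j$, the function $\Delta_h^kg_\Omega$ is supported in $\Omega$. After rescaling, Lemma \ref{shell}(i) reads
\[
\|\Delta_h^kg_\Omega\|_\infty\lesssim a_j,\qquad\|\Delta_h^kg_\Omega\|_1\lesssim a_js_j .
\]
For $j<b+r$, the same bounds hold for $g_\Omega$ itself. Apply (H3) and (H4) separately to the atoms born by time $j$ and to those born later. Using \eqref{id1} to enlarge the step, we get
\begin{equation}\label{g1}
\Delta_h^kg_1\preceq P_j\preceq u_j,\qquad|h|\le t_j .
\end{equation}
Letting $j\to-\infty$ in the bound for the atoms born after $j$ gives $g_1\preceq\sup_ju_j$. So $g_1\in\LL$.

\smallskip
\emph{The function $g_0$.} For $i<j$ put
\[
\delta(i,j)=\min\Big\{\sum_{r=1}^N\ \max_{j_{r-1}\le l<j_r}u_l(v_{j_r}):\ \ i=j_0<\dots<j_N=j\Big\}.
\]
Chains can be concatenated, and restricting a chain to a subinterval does not increase its cost. Hence $\delta$ defines a pseudometric as in Lemma \ref{arc}, with $\delta(l,l+1)=e_l$. By (C) and (M),
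\begin{equation}\label{del}
A^{-1}u_i(Av_j)\le\delta(i,j)\le\max_{i\le l<j}u_l(v_j)\le Au_i(v_j/A).
\end{equation}
Take $(c_j)$ from Lemma \ref{arc}. Since $\sup_lu_l$ vanishes at infinity, $c_j$ converges as $j\to-\infty$. Subtracting the limit, we have $|c_j|\lesssim\sup_lu_l(v_j)$.

Fix a smooth $\vartheta:[1,2]\to[0,1]$ equal to $0$ on $[1,3/2]$ and to $1$ near $2$. Set
\[
g_0(x)=c_j+(c_{j-1}-c_j)\,\vartheta(2^j|x|),\qquad t_j\le|x|<2t_j .
\]
Then $g_0\in\LL$, and $g_0$ is constant on every shell $\Omega$.

Let $\varphi_j=(g_0-c_j)\chi_{\{|x|<t_j\}}$. By \eqref{del}, $|\varphi_j(x)|\lesssim u_j(2^{-n}|x|^n/A)$, so $\varphi_j\preceq u_j$. The function $g_0-\varphi_j$ is smooth and is constant on $\{|x|<t_j\}$. For $l<j$ it satisfies
\[
t_j^k|\nabla^k(g_0-\varphi_j)|\lesssim2^{(l-j)k}e_l\quad\text{on }\{t_{l+1}\le|x|<t_l\}.
\]
By (H1), $\Delta_h^k(g_0-\varphi_j)\preceq Q_j\preceq u_j$ for $|h|\le t_j$. Together with \eqref{g1}, this proves the first relation in \eqref{goal}.

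\smallskip
\emph{The lower bound on the shells.} Fix $j$ and an atom. Let $J=\max\{j,b+r\}$ and $h=\kappa t_J\zeta$. Lemma \ref{shell}(ii) gives a set $E$ with $|E|\lesssim s_j$ and $\int_E|\Delta_h^kg_\Omega|\gtrsim a_js_j$. By the choice of $\kappa$, the set $E'=\bigcup_{\nu=0}^k(E+\nu h)$ lies in $\Omega$. Hence $\Delta_h^kg=\Delta_h^kg_\Omega$ on $E$, and \eqref{pt} gives $\int_{E'}G_jg\gtrsim a_js_j$. The sets $E'$ of different atoms are disjoint. By (H3) and (H4),
\begin{equation}\label{low}
P_j\preceq G_jg .
\end{equation}
In particular, $u_j\chi_{(v_{j+1},\infty)}\preceq G_jg$ and $Q_j\preceq G_jg$.

\smallskip
\emph{The lower bound near the origin.} The definition of $Q_j$ shows that
\begin{equation}\label{Q}
\max_{j\le i<l}e_i\le Q_j^*(v_l),\qquad l>j .
\end{equation}
Let $h=t_j\zeta/(k+1)$, and let $L$ be the least integer with $2^L\ge2(k+1)$. On the shell $\{|h|/2\le|x|<t_j\}$ we have $|\varphi_j|\lesssim Q_j^*(v_{j+L})$ by \eqref{Q}. If $|x|<|h|/2$, then the points $x+\nu h$, $1\le\nu\le k$, lie in this shell. Therefore
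\[
|\varphi_j|\le|\Delta_h^kg_0|+C\,Q_j^*(v_{j+L})\,\chi_{\{|x|<t_j\}} .
\]
Write $\Delta_h^kg_0=\Delta_h^kg-\Delta_h^kg_1$. Lemma \ref{avg}, \eqref{g1} and \eqref{low} then give $\varphi_j\preceq G_jg$.

Finally, let $s<v_{j+1}$ and choose $l>j$ with $Av_l\le s<Av_{l-1}$. For $j<i\le l$, the function $\varphi_j$ equals $c_i-c_j$ on a set of measure $\gtrsim v_l$. By \eqref{del}, Lemma \ref{arc} and \eqref{Q},
\[
u_j(s)\le A\,\delta(j,l)\lesssim\max_{j<i\le l}|c_i-c_j|+\max_{j\le i<l}e_i\lesssim\varphi_j^*(cs)+Q_j^*(cs).
\]
Thus $u_j\chi_{(0,v_{j+1})}\preceq G_jg$, and \eqref{goal} is proved. \qed

\section{Ul'yanov and Kolyada inequalities for separated indices}

In this section constants may also depend on $m$ and, except in Theorem \ref{sep}(B), on $X$ and $Y$.

\begin{proof}[Proof of Theorem \ref{sep}]
(A) Since $\underline\alpha_X>0$, we have $X\subset\LL$. Let $(u_j)$ be the profile of $f$ from Theorem \ref{main}(A). It suffices to consider $t=t_j$. Choose $\overline\alpha_Y<\theta_0<\theta<\theta_1<\underline\alpha_X$. For $N\ge1$,
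\begin{equation}\label{boyd}
\|F(N\cdot)\|_{\bx}\lesssim N^{-\theta_1}\|F\|_{\bx},\qquad\|F(\cdot/N)\|_{\by}\lesssim N^{\theta_0}\|F\|_{\by}.
\end{equation}
Let $N$ run through $1,2,4,\dots$, and define
\[
d_l=\sum_NN^\theta u_l(Nv_{l+1}).
\]
The profile $(u_j(N\cdot))$ satisfies (M) and (D) with the same constant. Let $Q_j^N$ be the associated functions from Section~5. By Proposition \ref{atoms}, $Q_j^N\preceq u_j(N\cdot)$ uniformly in $N$. Since
\[
H_{t_j}^kd=\sum_NN^\theta\sum_{i\ge0}Q_j^N(2^{in}\cdot)\quad\text{a.e.},
\]
\eqref{boyd} gives $\|H_{t_j}^kd\|_{\bx}\lesssim\|u_j\|_{\bx}\approx\omega_k(f,t_j)_X$.

Next,
\begin{equation}\label{up}
u_i(s)\lesssim\sum_{l\ge i}d_l\min\{1,v_l/s\}^\theta .
\end{equation}
For $s\ge v_{i+1}$ the term $l=i$ suffices. For $s<v_{i+1}$, choose $l'$ with $A_0v_{l'}\le s<A_0v_{l'-1}$ and apply (C) to the chain $i,i+1,\dots,l'$.

For $m<k$ we use Marchaud's inequality in the form
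\[
\omega_m(f,t_j)\lesssim\sum_{i\le j}2^{(i-j)m}\omega_k(f,t_i).
\]
Its usual proof \cite[Section~5.4]{bs} applies to every translation-invariant norm, with a constant depending only on $m$ and $k$. For $m\ge k$ the inequality is trivial. Apply it to the r.i.\ norms $\int_0^sf^*$, $s>0$, and use \eqref{up}. For $|h|\le t_j$ we obtain
\[
\Delta_h^mf\preceq\sum_{i\le j}2^{(i-j)m}u_i
\lesssim\sum_l\min\{1,2^{l-j}\}^md_l\min\{1,v_l/\cdot\}^\theta
\approx\sum_NN^{-\theta}(H_{t_j}^md)(\cdot/N).
\]
By \eqref{boyd}, $\omega_m(f,t_j)_Y\lesssim\|H_{t_j}^md\|_{\by}$.

(B) Let $\Gamma=\{x:x_1\ge|x|/2\}$. Multiply $e^{-x_1}$ by a smooth cut-off that has bounded derivatives, equals $1$ on $\Gamma$, and vanishes at distance more than $1$ from $\Gamma$. The resulting function $\psi$ has bounded, integrable derivatives of all orders. Put $f=\sum_ld_l\psi(2^l\cdot)$. By (H4),
\[
\Delta_h^m[\psi(2^l\cdot)]\preceq\min\{1,2^l|h|\}^m\chi_{(0,v_l)},\qquad m\ge0 .
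\]
The right-hand sides are non-increasing functions, so these relations can be added. Hence $f\in\LL$ and $\Delta_h^mf\preceq H_{|h|}^md$. Conversely, for $x\in\Gamma$,
\[
\Delta_{t\zeta}^mf(x)=\sum_ld_l\,(1-e^{-2^lt})^m e^{-2^lx_1}\gtrsim(H_t^md)(|x|^n).\qedhere
\]
\end{proof}

\begin{example}
Let $X=L_{p,r;b_0}$ and $Y=L_{q,s;b_1}$ be Lorentz--Karamata spaces, where $1<p<q<\infty$, $1\le r,s\le\infty$, and $b_0,b_1$ are slowly varying. Thus $\|f\|_X\approx\|\tau^{1/p}b_0(\tau)f^*(\tau)\|_{L_r(d\tau/\tau)}$. We also allow $X=L_1$. Put
\[
\delta=n(1/p-1/q),\qquad\phi(t)=t^{-\delta}b_1(t^n)/b_0(t^n),\qquad x_l=v_l^{1/p}b_0(v_l)\,d_l .
\]
By the discrete Hardy inequality,
\begin{align*}
\|H_t^kd\|_{\bx}&\approx\big\|\big(\min\{1,2^lt\}^kx_l\big)_l\big\|_{\ell_r},\\
\|H_t^md\|_{\by}&\approx\big\|\big(\min\{1,2^lt\}^m\phi(t_l)x_l\big)_l\big\|_{\ell_s}.
\end{align*}
By Theorem \ref{sep}, a lattice inequality estimating $\omega_m(f,\cdot)_Y$ by $\omega_k(f,\cdot)_X$ holds for all $f\in X$ if and only if it holds for these two expressions and all non-negative $(x_l)\in\ell_r$.

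For instance, if $0<k-\delta<m$, then, for all $f\in X$ and $t>0$,
\[
t^k\phi(t)\Big(\int_t^\infty\Big[\frac{\omega_m(f,\tau)_Y}{\tau^k\phi(\tau)}\Big]^r\frac{d\tau}\tau\Big)^{1/r}
\lesssim\Big(\int_0^t\big[\phi(\tau)\,\omega_k(f,\tau)_X\big]^s\frac{d\tau}\tau\Big)^{1/s},
\]
with the usual changes for infinite exponents. To check this, take $t=t_j$ and split the sequence at $l=j$. The terms $l>j$ contribute $\lesssim\|(\phi(t_l)x_l)_{l>j}\|_{\ell_s}$ to the left-hand side, and $x_l\lesssim\omega_k(f,t_l)_X$. By Hardy's inequalities, the terms $l\le j$ contribute
\[
\lesssim t^k\phi(t)\,\|(2^{lk}x_l)_{l\le j}\|_{\ell_r}\lesssim\phi(t)\,\omega_k(f,t)_X .
\]
Both bounds are dominated by the right-hand side. For $m=k$ and Lebesgue spaces this is Kolyada's form of \eqref{ul}.
\end{example}

\end{document}
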